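# A short proof that random Burnside groups are infinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlampovich and Miasnikov proved that the quotient of a free Burnside group of large odd exponent by random elements of length $\ell$ is infinite with exponentially high probability, and that no nontrivial element of length at most $\kappa\ell$ is killed. We give a short proof that uses no van Kampen diagrams. A single proposition, derived from the Delzant–Gromov small cancellation theorem, adds both the Burnside relations and the random relations. The constants depend only on the rank, and exponentially many relators are allowed.

## 1. Introduction

For a group $G$, let $G^M$ be the subgroup generated by all $M$th powers. Let $F_m$ be free on $x_1,\dots,x_m$, let $B=F_m/F_m^M$, and let $S_B(\ell)$ be the sphere of radius $\ell$ in the word metric of $B$.

**Theorem 1.** *For every $m\ge2$ there are $M_0$ and $c,\kappa>0$ with the following property. Let $M\ge M_0$ be odd, let $\ell$ be sufficiently large in terms of $m$ and $M$, and let $1\le k\le e^{c\ell}$. Choose $g_1,\dots,g_k\in S_B(\ell)$ independently and uniformly, and put $Q=B/\langle\!\langle g_1,\dots,g_k\rangle\!\rangle$. With probability at least $1-e^{-c\ell}$, the group $Q$ is infinite and the kernel of $B\to Q$ contains no nontrivial element of length at most $\kappa\ell$.*

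### Previous results

For fixed $k$, this is the main theorem of Kharlampovich and Miasnikov [KM, Theorem 1.1]. In their statement $M_0$ may depend on $k$, and $c,\kappa$ may depend on $k$ and $M$. They also treat a density model on words of the free group, which is not considered here.

Theirs is the only proof I know. It counts conjugacy classes to exclude four kinds of overlap, and inserts the random relators into Olshanskii's graded presentation of $B$ [Ols]. It then repeats Olshanskii's simultaneous induction on diagrams and periodic words for the mixed presentation. It also uses estimates from [GGO], Adian's theorem on centralizers, Coulon's growth theorem, and Zelmanov's solution of the restricted Burnside problem.

Coulon and Gruber [CG] obtain infinite periodic quotients from small cancellation relators containing no $p$th powers, for exponents large in terms of $p$. No such bound on powers is available here. Gruber and Mackay [GM] treat random relators of length three as the rank tends to infinity.

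### What is new

The proof has three steps.

1. Impose $M$th powers up to scale $\delta=\varepsilon\ell$, obtaining a hyperbolic group $G$ that maps onto $B$.
2. Show by a direct count that the random words satisfy a small cancellation condition in $G$, and impose them.
3. Impose the remaining $M$th powers.

Every quotient in these steps is an instance of Proposition 4. Powers and random relators are never imposed at the same time, so there are no mixed cases.

The new device is to return, after each quotient, to a *weighted Cayley graph* in which the old generators keep their weights. A loss of a constant factor at each of the roughly $\log\ell$ quotients would destroy a linear estimate. With weights there is no such loss: the $x_i$ always have weight $1$, and balls of radius $r$ have at most $2(8m)^r$ elements throughout Step 1 (Proposition 7).

Besides textbook hyperbolic geometry, two results are quoted. The first is the general one-step small cancellation theorem (Theorem 2), which involves neither iteration nor randomness. It takes the place of the theory of graded maps quoted in [KM]. The second is a lower bound on the growth rate of $B$, also used in [KM]. The Burnside induction itself is proved in full.

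**Credit for ideas.** Inserting the relators at an intermediate scale, counting by deleting a subword, and using centralizers for self-overlaps come from [KM]. The invariants in Section 3, with their commutator and lifting arguments, are adapted from Delzant–Gromov [DG] and Coulon [C14]. Replacing cones by extra generators is modelled on Gruber–Sisto [GS], and the comparison of metrics follows [CO, Proposition 4.2]. Adding relators first and powers afterwards, with uniform constants, is the strategy of [CG, GM]. The study of generic relators over a fixed hyperbolic group goes back to Gromov; see [Cha, Oll].

Throughout, $M\ge3$ is odd. A constant is *absolute* if it depends on nothing, in particular not on $m$ or $M$.

## 2. Background

### Hyperbolic geometry

A geodesic space is *$\delta$-hyperbolic* if any two points of a geodesic triangle with the same image in the comparison tripod are within $\delta$ of each other. This implies the four-point condition with constant $\delta$, and follows from it with constant $\delta/4$. We use the Morse lemma, the local-to-global principle for quasi-geodesics, and the quasi-isometry invariance of hyperbolicity, all in their usual quantitative forms [CDP, Chapter 3].

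Let $G$ act geometrically (properly and cocompactly by isometries) on a proper $\delta$-hyperbolic space $X$. We say that $g$ *moves* $x$ by $d(x,gx)$. Put
$$\|g\|=\lim_{n\to\infty} d(x,g^nx)/n,\qquad \operatorname{inj}(G)=\inf\{\|g\|: g\text{ has infinite order}\}.$$
We use the following standard facts; see [CDP, Chapters 9–10] for background.

**(H1)** For each finite subgroup, there is a point that all its elements move by at most $2\delta$. (Take a circumcentre of an orbit.)

**(H2)** If $g$ moves both ends of a geodesic $\sigma:[0,b]\to X$ by at most $r$, then there is $a_g\in[-r,r]$ with
$$d\bigl(g\sigma(t),\sigma(t+a_g)\bigr)\le2\delta\qquad(r\le t\le b-r).$$
(Cut the quadrilateral along a diagonal.) In particular, $g$ moves every point of $\sigma$ by at most $3\max(r,\delta)$.

**(H3)** An element $u$ of infinite order has $\|u\|>0$ and fixes two boundary points. The stabilizer $E(u)$ of this pair is virtually cyclic and contains the normalizer of $\langle u\rangle$. An *axis* of $u$ is a geodesic line joining the two points. Any two axes are within Hausdorff distance $2\delta$, and $u$ moves each point of an axis by at most $\|u\|+8\delta$. (On an axis, (H2) gives shifts with $|a_{u^2}-2a_u|\le6\delta$. Iterating gives $|a_u|\le\|u\|+6\delta$.)

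Write $Y^{+r}$ for the closed $r$-neighbourhood of $Y$. The *cylinder* $Y_u$ is the closed $10\delta$-neighbourhood of the union of the axes of $u$. Call $u$ *primitive* if it has infinite order and $E(u)=\langle u\rangle$.

### The small cancellation theorem

A *relator family* $\mathcal P$ is a union of finitely many conjugacy classes of subgroups $\langle u\rangle$ with $u$ primitive. Its longest piece is
$$\Delta(\mathcal P)=\sup\bigl\{\operatorname{diam}(Y_u^{+5\delta}\cap Y_v^{+5\delta}):\ \langle u\rangle\ne\langle v\rangle\text{ in }\mathcal P\bigr\}.$$
For $N\ge1$ put $K=\langle u^N:\langle u\rangle\in\mathcal P\rangle$ and $\bar G=G/K$.

The *cone-off* $(\dot X,\dot d)$ is the length space obtained by attaching to $X$, for each $\langle u\rangle\in\mathcal P$, a hyperbolic cone of radius $\rho$ with base $Y_u$; see [C14, Sections 4–5] or [CO, Section 4]. The group $G$ acts on it by isometries. Put $\bar X=\dot X/K$, with metric $\bar d(\bar x,\bar y)=\inf_{g\in K}\dot d(x,gy)$. The *depth* of a point of $\dot X$ is its distance from $X$. It is at most $\rho$, with equality at the apices.

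Define a concave nondecreasing function $\mu$, which satisfies $\mu(t)\le t$, by
$$\sinh\frac{\mu(t)}2=\sinh\rho\cdot\sin\min\Bigl\{\frac\pi2,\frac t{2\sinh\rho}\Bigr\}.$$
We need three direct consequences of the construction.

**(C1)** For $x,y\in X$, the distance $\dot d(x,y)$ is the infimal cost of a finite chain in $X$ from $x$ to $y$. A step from $z$ to $z'$ costs $d(z,z')$. If $z,z'$ lie in the base of one cone, the step may instead cross that cone, at a cost between $\mu(d(z,z'))$ and $2\rho$.

**(C2)** Hence $\mu\circ d\le\dot d\le d$ on $X$. In particular, $d\le\pi\sinh(\dot d/2)$ whenever $\dot d<2\rho$.

**(C3)** The distance between points of different cones is at least the sum of their depths.

**Theorem 2** (Delzant–Gromov, Coulon). *There are absolute constants $\delta_0,\Delta_0,\rho_0>0$ and $\bar\delta\ge1$ such that the following holds for every $\rho\ge\rho_0$. Suppose that $\delta\le\delta_0$, that $\Delta(\mathcal P)\le\Delta_0$, and that $N\|u\|\ge10\pi\sinh\rho$ for all $\langle u\rangle\in\mathcal P$. Then:*

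1. *$\bar X$ is proper, geodesic and $\bar\delta$-hyperbolic, and $\bar G$ acts on it geometrically;*
2. *each nontrivial element of $K$ moves each point of $\dot X$ of depth at most $\rho/2$ by at least $\rho/5$.*

This is the theorem of [DG] in the form of [C14, Proposition 6.7 and Corollary 3.12], applied to the pairs $(\langle u^N\rangle,Y_u)$. For properness and cocompactness see [C14, Sections 1.2 and 6]. Restatements appear in [CO, Section 4] and [CS, Section A.1.2].

## 3. The quotient step

We maintain the following condition on our groups.

> $(*)$ The normalizer of every nontrivial finite subgroup is cyclic of order dividing $M$.

Let $A_X(r)$ be the supremum of $d(x,y)$ over all $x,y\in X$ for which there are two non-commuting elements of $G$, each moving both $x$ and $y$ by at most $r$. An empty supremum is $0$.

**Lemma 3.** *Let $G$ satisfy $(*)$ and act geometrically on a proper $\delta$-hyperbolic space $X$. Then every $E(u)$ is cyclic, and so is the normalizer of every nontrivial cyclic subgroup. Moreover,*
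$$A_X(r)\le A_X(12\delta)+14r\qquad(r\ge0).$$

*Proof.* The virtually cyclic group $E(u)$ has a finite normal subgroup with quotient $\mathbb Z$ or $D_\infty$. By $(*)$ this subgroup is trivial. Also $G$ has no involutions, since $M$ is odd. So $E(u)\cong\mathbb Z$. The claim about normalizers now follows from (H3) and $(*)$. In particular, nontrivial elements have cyclic centralizers.

Suppose $f=[g,h]\ne1$, and let $Z$ be the centralizer of $f$. As $Z$ is cyclic, one of $g,h$ lies outside it, say $g$. Then $f'=gfg^{-1}$ does not commute with $f$. Otherwise $f$ and $f'$ would have the same centralizer, so $g$ would lie in the cyclic normalizer of $Z$ and would commute with $f$.

Now let $g,h$ move both ends of a geodesic $\sigma:[0,b]\to X$ by at most $r$. The elements $f,f'$ are words of length at most $6$ in $g,h$, with exponent sum zero in each letter. Apply (H2) one letter at a time. The shifts cancel, so $f$ and $f'$ move $\sigma(t)$ by at most $12\delta$ for $7r\le t\le b-7r$. Hence $b-14r\le A_X(12\delta)$. ∎

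A *weighted group* is a group $G$ with a finite family of generators, each having a positive weight. It acts geometrically on its Cayley graph $X$, in which the length of an edge is the weight of its label. Put
$$|g|=d(1,g),\qquad V(r)=\{g\in G:|g|\le r\}.$$

**Definition.** A weighted group is *$\delta$-tame* if it satisfies $(*)$, all weights are at most $\delta$, its Cayley graph $X$ is $\delta$-hyperbolic, and $A_X(r)\le14r+\delta$ for all $r\ge0$.

With unit weights, $F_m$ is $\delta$-tame for every $\delta\ge1$. Indeed, it acts freely on a tree, so Lemma 3 applies with hyperbolicity constant $0$ and $A_X(0)=0$.

**Proposition 4.** *There is an absolute constant $C\ge1$ with the following property. Let $G$ be $\delta$-tame, let $\mathcal P$ be a relator family, and let $N\in\{1,M\}$. Suppose that $S>0$ satisfies*
$$\delta\le S/C,\qquad\Delta(\mathcal P)\le S/C,\qquad N\|u\|\ge CS\quad\text{for all }\langle u\rangle\in\mathcal P.$$
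*Give $\bar G=G/K$ the old generators with their old weights, and add with weight $S$ the generators*
$$J=\bigl\{\text{images in }\bar G\text{ of }x^{-1}y:\ x,y\in G\cap Y_u^{+\delta},\ \langle u\rangle\in\mathcal P\bigr\}.$$
*Then:*

- *(a) $\bar G$ is $CS$-tame;*
- *(b) $K\cap V(S)=\{1\}$;*
- *(c) if $0<\tau\le S$ and every $g\in G$ with $\|g\|<\tau$ has finite order in $\bar G$, then $\operatorname{inj}(\bar G)\ge\tau/C$.*

*Proof.* The set $J$ is finite, because $\mathcal P$ has finitely many conjugacy classes and $\langle u^N\rangle$ has finitely many orbits on $G\cap Y_u^{+\delta}$.

Rescale so that $S=1$. Fix the absolute constants
$$D=40\bar\delta,\qquad r_0=\pi\sinh(2D),\qquad R=14r_0+2D+2,\qquad\rho=\max(\rho_0,100R).$$
For large $C$ we have $\delta\le1$, and Theorem 2 applies. Its second assertion gives (b), since $d\ge\dot d$.

If $\bar g\in\bar G$ moves the image $\bar z$ of $z\in\dot X$ by less than $D$, then some lift $g\in G$ moves $z$ by less than $D$. Call $g$ a *short lift at $z$*. We record two observations.

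- **Deep points.** Suppose $z$ has depth at least $D$ in the cone over $Y_u$. By (C3), a short lift at $z$ preserves that cone. It therefore lies in $E(u)=\langle u\rangle$.
- **Shallow points.** Suppose $z$ has depth at most $D$. By Theorem 2(2), short lifts at $z$ are unique. For the same reason, if $\bar g$, $\bar h$ and $\bar g\bar h$ all have short lifts at $z$, the third lift is the product of the first two. By (C2), a short lift moves a point of $X$ nearest to $z$ by at most $r_0$ in the metric $d$.

*Step 1: $\bar G$ satisfies $(*)$.* Let $\bar U\ne1$ be a finite subgroup, with normalizer $\bar H$. Let $\Phi\subset\dot X$ be the open set of points at which every element of $\bar U$ has a short lift. By (H1), there is $z\in\Phi$ such that $\bar U$ moves $\bar z$ by at most $2\bar\delta$. Let $\Phi_0$ be the path component of $z$ in $\Phi$. The preimage of $\bar H$ in $G$ preserves $\Phi$. Let $H$ be the stabilizer of $\Phi_0$ in this preimage.

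The group $H$ maps onto $\bar H$. Indeed, let $\bar h\in\bar H$. By (H2), $\bar U$ moves each point of a geodesic $[\bar z,\bar h\bar z]$ by at most $6\bar\delta$. Subdivide this geodesic into steps shorter than $1$. Lift the subdivision points successively, starting at $z$, so that consecutive lifts are joined by paths shorter than $1$. This gives a path in $\Phi$ from $z$ to $hz$, for some lift $h$ of $\bar h$.

At a point $y\in\Phi$ of depth at most $D$, the short lifts of $\bar U$ form a subgroup $U_y\cong\bar U$, which is locally constant in $y$. The depth cannot equal $D$, since $U_y$ would then lie in a torsion-free group $\langle u\rangle$. This leaves two cases.

- All of $\Phi_0$ has depth greater than $D$. Then $\Phi_0$ lies in one cone, so $H\le\langle u\rangle$ for some $\langle u\rangle\in\mathcal P$.
- All of $\Phi_0$ has depth less than $D$. Then $hU_zh^{-1}=U_{hz}=U_z$ for $h\in H$, so $H$ normalizes $U_z$ and $(*)$ for $G$ applies.

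In both cases $\bar H$ is cyclic of order dividing $M$.

*Step 2: $A_{\bar X}(12\bar\delta)\le R$.* Suppose $\bar g,\bar h$ move two points at distance at least $R$ by at most $12\bar\delta$. We show that they commute. By (H2), they move two points at distance exactly $R$ by less than $D$. Lift these points to $y,z$ with $R\le\dot d(y,z)<2R$. If $y$ or $z$ has depth at least $D$, then $\bar g,\bar h$ have lifts in one cyclic group, and we are done.

Otherwise, the short lifts of $\bar g$ at $y$ and at $z$ differ by an element of $K$ that moves $y$ by less than $4R+2D<\rho/5$. So they are the same element $g$. Define $h$ in the same way. Then $g$ and $h$ move by at most $r_0$ two points of $X$ whose distance is at least
$$R-2D>14r_0+1\ge A_X(r_0).$$
Hence $g$ and $h$ commute.

*Step 3: stable lengths in $\bar X$.* Assume the hypothesis of (c). Let $\bar g$ have infinite order, and put $j=\lfloor1/\|\bar g\|_{\bar X}\rfloor$. Suppose $j\ge1$. By (H3), the elements $\bar g,\dots,\bar g^j$ move a point $\bar z$ on an axis by less than $D$. A lift $z$ has depth less than $D$, because every member of $\mathcal P$ has finite image in $\bar G$. If $g$ is the short lift of $\bar g$ at $z$, then $g^j$ is the short lift of $\bar g^j$. Thus $j\tau\le\|g^j\|\le r_0$. The bound $j\tau\le r_0$ also holds when $j=0$. Since $\tau\le1$,
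$$\|\bar g\|_{\bar X}>\frac1{j+1}\ge\frac\tau{r_0+1}.$$

*Step 4: return to a Cayley graph.* Let $(X',d')$ be the weighted Cayley graph of $\bar G$. Regard $\bar G$ both as the vertex set of $X'$ and as the image in $\bar X$ of the vertex set of $X$. It is $1$-dense in $X'$ and $(\rho+1)$-dense in $\bar X$. We claim that on $\bar G$,
$$\frac{\mu(3)}3\,d'\ \le\ \bar d\ \le\ (2\rho+2)\,d'.$$
The right inequality holds for the endpoints of each edge of $X'$, and hence for all pairs. For the left one, consider the natural map $X\to X'$, which is $K$-invariant and $1$-Lipschitz. Because of the generators $J$, two points $z,z'$ of the base of a cone have images at distance at most
$$\min\{d(z,z'),3\}\le\frac3{\mu(3)}\,\mu(d(z,z')),$$
where the inequality uses concavity of $\mu$. Summing along the chains in (C1) proves the claim.

So $X'$ and $\bar X$ are equivariantly quasi-isometric with absolute constants. In particular, $X'$ is $\delta'$-hyperbolic for an absolute $\delta'$, and Step 3 gives (c) for large $C$.

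Steps 1 and 2 and Lemma 3 give $A_{\bar X}(r)\le R+14r$ for all $r$. Through the quasi-isometry, this bounds $A_{X'}(12\delta')$ by an absolute constant. Lemma 3, now applied to $X'$, gives $A_{X'}(r)\le14r+C$ for large $C$. This proves (a). ∎

## 4. Burnside relations

Put $\Lambda=1000C^2$. From now on, assume that
$$M\ge\Lambda^2\max(C,\log M).\tag{1}$$
Call a weighted group *$\delta$-ready* if it is $\delta$-tame and $M\operatorname{inj}(G)\ge\Lambda\delta$.

**Lemma 5.** *Every $\delta$-ready group $G$ has a weighted quotient $G^+$, obtained by killing $M$th powers, with the following properties.*

1. *$G^+$ is $\Lambda\delta$-ready, and $\operatorname{inj}(G^+)\ge\delta/C$.*
2. *Every nontrivial $g\in V(\delta)$ remains nontrivial in $G^+$ and satisfies $g^M=1$ there.*
3. *The generators of $G^+$ are those of $G$, with unchanged weights, together with at most $M|V(60\delta)|^2$ new ones of weight $1000C\delta$. Here $V$ denotes balls in $G$.*

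*Proof.* Let $\mathcal P$ consist of all $\langle u\rangle$ with $u$ primitive and $\|u\|\le\delta$. By (H3), such an element $u$ moves every point of $Y_u^{+5\delta}$ by at most $39\delta$. In particular $u$ is conjugate into $V(39\delta)$, so $\mathcal P$ is a relator family. Generators of distinct members of $\mathcal P$ do not commute, so
$$\Delta(\mathcal P)\le A_X(39\delta)\le1000\delta.$$
Thus Proposition 4 applies with $N=M$ and $S=1000C\delta$, for which $CS=\Lambda\delta$. Let $G^+$ be the quotient.

If $\|g\|\le\delta$, then either $g$ has order dividing $M$, by $(*)$, or $E(g)\in\mathcal P$, by Lemma 3. In both cases $g^M=1$ in $G^+$. Together with Proposition 4(b), this proves assertion 2. It also allows $\tau=\delta$ in Proposition 4(c). Since $M\delta/C\ge\Lambda^2\delta$, assertion 1 follows.

For assertion 3, let $x,y\in G\cap Y_u^{+\delta}$. The point $y$ and all the points $u^ix$ lie within $13\delta$ of one axis. Consecutive points $u^ix$ are at most $31\delta$ apart, so their projections to this axis have gaps at most $57\delta$. These projections tend to both ends of the axis. Hence $d(u^ix,y)\le60\delta$ for some $i$, and
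$$x^{-1}y=v^iz\qquad\text{with }v=x^{-1}ux\in V(60\delta),\quad z\in V(60\delta).$$
In $G^+$, only the residue of $i$ modulo $M$ matters. ∎

Starting from a $\delta$-ready group $G_0$, we obtain a tower $G_{i+1}=G_i^+$ in which $G_i$ is $\Lambda^i\delta$-ready. The quotient maps do not increase lengths.

**Corollary 6.** *Let $G$ be $\delta$-ready. Every nontrivial element of $V(\delta)$ remains nontrivial in $G/G^M$. If $G/G^M$ is finite, then it is cyclic.*

*Proof.* Take the tower with $G_0=G$. Every $g\in G$ has length at most $\Lambda^i\delta$ for large $i$, and then $g^M=1$ in $G_{i+1}$. Only $M$th powers are killed, so the direct limit is $G/G^M$. By Lemma 5(2), a nontrivial element of $V(\delta)$ survives every step.

If the limit is finite, then $G^M$ is finitely generated, so the limit equals some $G_i$. A finite group satisfying $(*)$ is cyclic. ∎

**Proposition 7.** *For every $\delta\ge\Lambda\log M$ there is a $\delta$-tame group $G$ such that $F_m\to B$ factors as $F_m\twoheadrightarrow G\twoheadrightarrow B$, the $x_i$ are generators of weight $1$, and*
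$$\operatorname{inj}(G)\ge\frac\delta{C\Lambda},\qquad|V(r)|\le2(8m)^r\quad\text{for all }r\ge0.$$

*Proof.* Write $\delta=\Lambda^js_0$ with $j\ge1$ and $\log M\le s_0<\Lambda\log M$, and put $s_i=\Lambda^is_0$. By (1), the group $G_0=F_m$ with unit weights is $s_0$-ready. Let $G=G_j$ in its tower. Only the bound on balls remains to be proved.

Let $Z_i$ be the sum of $2(8m)^{-\text{weight}}$ over the generators of $G_i$; the factor $2$ accounts for inverses. The sum of $(8m)^{-\text{total weight}}$ over all words is $\sum_{n\ge0}Z_i^n$. So if $Z_i\le1/2$, then $|V(r)|\le2(8m)^r$ in $G_i$.

We have $Z_0=1/4$. If $Z_i\le1/2$, then Lemma 5(3) and $s_i\ge(i+1)\log M$ give
$$Z_{i+1}-Z_i\le8M(8m)^{120s_i-1000s_i}\le8M^{1-880(i+1)}\le2^{-i-3}.$$
These increments sum to at most $1/4$. By induction, $Z_i\le1/2$ for all $i$. ∎

## 5. Random relations

Sphere sizes are submultiplicative. Hence $\eta=\lim_r\frac1r\log|S_B(r)|$ exists, and
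$$e^{\eta r}\le|S_B(r)|\le e^{\eta r+o(\ell)}\qquad(0\le r\le\ell).\tag{2}$$
Here and below, $o(\ell)$ may depend on $m$ and $M$. By Coulon's theorem [C13], $\eta\to\log(2m-1)>1$ as odd $M\to\infty$. We take $M$ large enough that $\eta\ge1$.

Fix $\varepsilon\in(0,1)$, to be chosen in terms of $m$ alone. Let $\ell$ be large, put $\delta=\varepsilon\ell$, and take $G$ from Proposition 7. This group does not depend on the random elements.

The *normal form* of an element of $B$ is its lexicographically least geodesic word in the letters $x_i^{\pm1}$. Subwords of normal forms are normal forms, so they are determined by their values in $B$.

Let $W_i$ be the normal form of $g_i$, and let $w_i$ be its value in $G$. Let $\gamma_i$ be the bi-infinite path in the Cayley graph of $G$ that reads $\cdots W_iW_iW_i\cdots$, with a copy of $W_i$ starting at $\gamma_i(0)=1$. Thus $\gamma_i(n+\ell)=w_i\gamma_i(n)$. For integers $p,q$, in either order, put
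$$W_i[p,q]=\gamma_i(p)^{-1}\gamma_i(q)\in G.$$
This segment *uses* the letter positions of $W_i$ that are read between times $p$ and $q$. Positions in words with different indices are regarded as different. Put $\theta=1/(5\log(8m))$.

**Lemma 8.** *With probability at least $1-k^2e^{-\delta/2+o(\ell)}$, the following hold for every segment $g=W_i[p,q]$ with $0\le p<q\le\ell$ and $t=q-p\ge\delta$.*

- **(R1)** *If $|q'-p'|\le\ell$ and $W_j[p',q']$ uses none of the positions used by $g$, then $g\notin V(\theta t)\,W_j[p',q']\,V(\theta t)$.*
- **(R2)** *If $1\ne f\in V(\theta t)$, then $g^{-1}fg\notin V(\theta t)$.*

*Proof.* By periodicity there are $O(k^2\ell^4)$ choices of indices. Fix one. Fix also all the letters of $W_1,\dots,W_k$ outside the segment $g$.

If (R1) fails, there are at most $|V(\theta t)|^2$ possible values of $g$. If (R2) fails, then $g^{-1}fg=f'$ for some nontrivial $f,f'\in V(\theta t)$. For given $f,f'$, the solutions $g$ form a coset of the centralizer of $f$. This centralizer is cyclic by Lemma 3, so the coset has at most $M$ images in $B$.

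In either case, for large $\ell$, the missing subword has at most
$$M|V(\theta t)|^2\le4Me^{2t/5}\le e^{t/2}$$
possible values in $B$, and hence at most that many spellings. The prefix and suffix of $W_i$ around it are also normal forms. By (2), the probability of this failure is at most
$$\frac{|S_B(p)|\,|S_B(\ell-q)|\,e^{t/2}}{|S_B(\ell)|}\le e^{-\eta t+t/2+o(\ell)}\le e^{-\delta/2+o(\ell)}.$$
A union bound finishes the proof. ∎

**Lemma 9.** *There are $L\ge1$ and $\varepsilon_0>0$, depending only on $m$, with the following property. If $\varepsilon\le\varepsilon_0$ and (R1), (R2) hold, then $\|w_i\|\ge\ell/L$ for all $i$. Moreover, for all $i,j$ and $g\in G$,*
$$\operatorname{diam}\bigl(Y_{w_i}^{+5\delta}\cap gY_{w_j}^{+5\delta}\bigr)\le L\delta\qquad\text{unless }j=i\text{ and }g\in\langle w_i\rangle.$$

*Proof.* *The paths are quasi-geodesics.* Let $2\delta\le q-p\le\ell$. Cut $[p,q]$ at the multiple of $\ell$ in its interior, if there is one. This writes $W_i[p,q]$ as a product of two subwords of $W_i$ using disjoint positions, one of which may be empty. Apply (R1) to the longer subword and the inverse of the other. It gives $|W_i[p,q]|>\theta(q-p)/2$. Consequently,
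$$\tfrac\theta2|p-q|-\delta\le d(\gamma_i(p),\gamma_i(q))\le|p-q|\qquad\text{whenever }|p-q|\le\ell.$$

Divide all lengths by $\delta$. Then $\gamma_i$ is a quasi-geodesic on intervals of length $1/\varepsilon$ in a $1$-hyperbolic space, with constants depending only on $m$. For small $\varepsilon_0$, the local-to-global principle gives $\lambda=\lambda(m)\ge1$ such that, in the original metric,
$$|p-q|\le\lambda\bigl(d(\gamma_i(p),\gamma_i(q))+\delta\bigr)\qquad\text{for all }p,q.\tag{3}$$
In particular, $\|w_i\|\ge\ell/\lambda$.

The ends of $\gamma_i$ are the fixed points of $w_i$. By the Morse lemma, we may therefore enlarge $\lambda=\lambda(m)$ so that the following also holds. If the intersection in the statement has diameter greater than $b+\lambda\delta$, for an integer $b\ge1$, then $\gamma_i$ has a subpath of length $b$ whose vertices are all within $\lambda\delta$ of vertices of $g\gamma_j$.

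*Overlaps are short.* Put
$$t=\lceil\lambda\delta/\theta\rceil,\qquad t'=\lambda(t+2\lambda\delta+\delta),\qquad T=\lceil(\lambda\delta+t+t')/\theta\rceil.$$
Each is at most $\delta$ times a constant depending only on $m$. Choose $L=L(m)$ with $L\delta\ge2(T+t)+\lambda\delta$, and decrease $\varepsilon_0$ so that $\ell\ge10T$.

Suppose the diameter exceeds $L\delta$. Take a subpath as above of length $2(T+t)$. One half of its parameter interval has no multiple of $\ell$ in its interior. After multiplying $g$ on the left by a power of $w_i$, we may assume that this half is $[p,p+T+t]\subset[0,\ell]$. For each integer $n$ in it, choose an integer $\phi(n)$ with
$$d\bigl(\gamma_i(n),g\gamma_j(\phi(n))\bigr)\le\lambda\delta\le\theta t.$$
By (3), $|\phi(n)-\phi(n')|\le t'$ whenever $|n-n'|\le t$. For $p\le n\le p+T$ we have
$$W_i[n,n+t]\in V(\theta t)\,W_j[\phi(n),\phi(n+t)]\,V(\theta t).$$
By (R1), these two segments use a common position. Hence $j=i$, and there is an integer $\nu(n)$ with
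$$|\phi(n)-n-\nu(n)\ell|\le t+t'.$$
Consecutive values of $\nu(n)\ell$ differ by at most $2(t+t')+t'+1<\ell$, so $\nu$ is constant.

Put $f=gw_i^{\nu}$. Since $f\gamma_i(n)=g\gamma_i(n+\nu\ell)$, the element $f$ moves both $\gamma_i(p)$ and $\gamma_i(p+T)$ by at most $\lambda\delta+t+t'\le\theta T$. In other words, both $\gamma_i(p)^{-1}f\gamma_i(p)$ and its conjugate by $W_i[p,p+T]$ lie in $V(\theta T)$. By (R2), $f=1$. Thus $g\in\langle w_i\rangle$. ∎

## 6. Proof of Theorem 1

Set
$$\varepsilon=\min\{\varepsilon_0,(CL)^{-2}\},\qquad\kappa=\varepsilon,\qquad c=\varepsilon/8.$$
Choose $M_0$ so that every odd $M\ge M_0$ satisfies (1), $\eta\ge1$, and $M\ge C^4\Lambda^2L$. All these choices depend only on $m$.

Let $\ell$ be large, and take $\delta=\varepsilon\ell$ and $G$ as in Section 5. Since $k\le e^{c\ell}$, Lemma 8 shows that (R1) and (R2) hold with probability at least
$$1-e^{-\varepsilon\ell/4+o(\ell)}\ge1-e^{-c\ell}.$$
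Assume that they hold.

The group $E(w_i)$ preserves the unbounded set $Y_{w_i}$, so Lemma 9 gives $E(w_i)=\langle w_i\rangle$. Thus the conjugates of the subgroups $\langle w_i\rangle$ form a relator family $\mathcal P$. With $S=CL\delta$, the same lemma gives
$$\delta\le S/C,\qquad\Delta(\mathcal P)\le S/C,\qquad\|w_i\|\ge\ell/L\ge CS.$$
Apply Proposition 4 with $N=1$ and $\tau=\delta/(C\Lambda)\le\operatorname{inj}(G)$. The group
$$\bar G=G/\langle\!\langle w_1,\dots,w_k\rangle\!\rangle$$
is $C^2L\delta$-tame, and $\operatorname{inj}(\bar G)\ge\delta/(C^2\Lambda)$. Since $M\ge C^4\Lambda^2L$, it is $C^2L\delta$-ready. Also $\bar G/\bar G^M=Q$, because $G/G^M=B$.

A nontrivial element of $B$ of word length at most $\kappa\ell=\delta$ lifts to a nontrivial element of $V(\delta)\subset G$. This lift survives in $\bar G$ by Proposition 4(b), and its length does not increase. It then survives in $Q$ by Corollary 6. This proves the assertion about the kernel.

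Finally, $B$ is infinite, finitely generated and periodic, so it is not abelian. Some commutator $[x_i,x_j]$ is therefore nontrivial in $B$, and it survives in $Q$ once $\kappa\ell\ge4$. So $Q$ is not cyclic. By Corollary 6, $Q$ is infinite. ∎
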